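\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tran}{\mathsf T}
\DeclareMathOperator{\vol}{vol}

\title{Integer sparse recovery, general position in grids, and maximal minors of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many columns can an integer matrix with $n$ rows and entries in $[-k,k]$ have if none of its maximal minors vanishes? How many points of the grid $\{1,\ldots,q\}^n$ can be in general position? The first question was raised by Fukshansky--Needell--Sudakov and studied further by Konyagin--Sudakov. The second is the no-three-in-line problem in high dimension. We show that, for fixed $k\ge1$ and $q\ge2$, the answers are
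\[
(2k+1+o(1))\,n\qquad\text{and}\qquad(q+o(1))\,n.
\]
More generally, for an integer alphabet of size $q\ge3$ and every fixed $j\ge0$, the largest number of columns such that any $n-j$ are linearly independent is $(q^{j+1}+o(1))n$, and a random matrix attains this value. The proof builds on Xie's reduction from linear relations among random vectors to integral cokernels.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Integer sparse recovery}
Let $\A\subset\Z$ be a set of $q\ge2$ integers. Write $D_\A(n,s)$ for the largest $d$ such that some $n\times d$ matrix $Y$ with entries in $\A$ has every $s$ columns linearly independent. Such a matrix satisfies $\|Yx\|_2\ge1$ for every nonzero $x\in\Z^d$ with at most $s$ nonzero coordinates. It therefore determines integer signals with at most $s/2$ nonzero coordinates from $n$ measurements, even with noise of norm less than $1/2$. For $\A=\{-k,\ldots,k\}$ we write $D_k(n,s)$.

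Fukshansky, Needell, and Sudakov~\cite{FNS} raised the problem of determining $D_k(n,n)$. Using the singularity estimates of Bourgain, Vu, and Wood~\cite{BVW}, they obtained the lower bounds $1.2938n$ for $k=1$ and $\Omega(\sqrt k\,n)$ in general, for large $n$. Their upper bound $O(k^2n)$ was improved, for large $k$ and $n\ge\log k$, to $O(kn\log k)$ by Konyagin~\cite{Kon} and to $O(kn\sqrt{\log k})$ by Konyagin and Sudakov~\cite{KS}.

These lower bounds come from a union bound over the maximal minors of a random matrix. An $n\times n$ matrix with independent entries uniform on $\A$ is singular with probability $(1/q+o(1))^n$, by Tikhomirov~\cite{Tik} for signs and by Jain, Sah, and Sawhney~\cite{JSS} in general. Hu, Song, and Wu~\cite{HSW} recently found the precise asymptotics. The union bound thus gives
\begin{equation}\label{eq:old}
D_\A(n,n)\ge(\alpha_q-o(1))n,\qquad\text{where}\quad
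\frac{\alpha_q^{\alpha_q}}{(\alpha_q-1)^{\alpha_q-1}}=q.
\end{equation}
Here $\alpha_2=1.29\ldots$, $\alpha_3=1.64\ldots$, and $\alpha_q\sim q/e$. No estimate of the singularity probability can improve~\eqref{eq:old} in this way, since two rows coincide with probability $q^{-n}$. Our first theorem determines the correct constant.

\begin{theorem}[Integer sparse recovery]\label{thm:extremal}
Fix $\A\subset\Z$ of size $q$ and an integer $j\ge0$. Suppose that $q\ge3$, or that $q=2$ and $j=0$. Then
\[
D_\A(n,n-j)=(q^{j+1}+o(1))\,n.
\]
In particular, $D_k(n,n)=(2k+1+o(1))n$ for every fixed $k\ge1$.
\end{theorem}

The upper bound is an elementary averaging argument. The lower bound follows from Theorem~\ref{thm:random} below.

\begin{remark}\label{rem:binary}
The alphabet is fixed throughout, and we do not treat $k$ growing with $n$. For $q=2$ and $j\ge1$, our argument only places $D_\A(n,n-j)/(2^{j+1}n)$ between $2/e-o(1)$ and $1+o(1)$.
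\end{remark}

\subsection{General position in grids}
Let $G(q,n,r)$ be the largest size of a subset of $\{1,\ldots,q\}^n$ with no $r+2$ points in an affine subspace of dimension $r$. The case $n=2$, $r=1$ is the no-three-in-line problem. The grid is covered by $q^{n-r}$ parallel affine subspaces of dimension $r$, so
\begin{equation}\label{eq:pigeon}
G(q,n,r)\le(r+1)q^{n-r}.
\end{equation}
This function has been studied mainly for fixed dimension and growing $q$; see~\cite{BK,SZ} and~\cite[Chapter~10]{BMP}. We consider the opposite regime, and show that~\eqref{eq:pigeon} is then asymptotically exact in bounded codimension.

\begin{theorem}[General position in grids]\label{thm:grid}
Fix $q\ge3$ and $h\ge1$, or $q=2$ and $h=1$. Then
\[
G(q,n,n-h)=(q^h+o(1))\,n.
\]
\end{theorem}

\subsection{Random matrices}
For a random $n\times d$ sign matrix and fixed $0<\delta<1$, Ferber, Sah, Sawhney, and Zhu~\cite{FSSZ} showed that the threshold for every $(1-\delta)n$ columns to be independent is $d=n^{1+1/(2-2\delta)+o(1)}$. The next theorem treats the endpoint, where the number of columns selected is $n-O(1)$.

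Call a random matrix \emph{uniform} if its entries are independent and uniform on $\A$. Call it \emph{admissible} if it is uniform, or if $1\in\A$ and it is obtained from a uniform matrix by replacing one row or one column by ones. We refer to that row or column as \emph{constant}.

\begin{theorem}[Threshold for linear independence]\label{thm:random}
Let $\A$ and $j$ be as in Theorem~\ref{thm:extremal}, and fix $\gamma>0$. Let $Y$ be an admissible $n\times d$ matrix without a constant column, where $d\le(q^{j+1}-\gamma)n$. For all sufficiently large $n$, with probability at least $1-e^{-cn}$, every $n-j$ columns of $Y$ are linearly independent. Here $c=c(\A,j,\gamma)>0$.
\end{theorem}

\begin{corollary}[Random $0/1$ polytopes]\label{cor:polytope}
Fix $\gamma>0$. With probability $1-o(1)$, the convex hull of $d$ independent uniform points of $\{0,1\}^n$ is simplicial if $d\le(2-\gamma)n$, and is not simplicial if $d\ge(2+\gamma)n$.
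\end{corollary}

For maximal minors and $q\ge3$, we also find the second term of the threshold.

\begin{theorem}[The first vanishing minor]\label{thm:window}
Fix $\A$ with $q\ge3$ and $\gamma>0$. Let $Y$ be a uniform $n\times d$ matrix, where
\[
d=\Bigl\lfloor qn-\gamma\sqrt{q(q-1)\,n\log n}\Bigr\rfloor.
\]
The probability that all maximal minors of $Y$ are nonzero tends to one if $\gamma>2$, and to zero if $\gamma<2$.
\end{theorem}

\subsection{Relations with large support}
Call a vector \emph{sparse} if it has at most $\kappa=\lceil n^{1/4}\rceil$ nonzero coordinates. Sparse relations can be excluded for all submatrices of $Y$ at once. Only the remaining relations need a union bound over submatrices, and the following estimate makes that possible.

\begin{theorem}[Relations with large support]\label{thm:long}
Fix $\A$ with $q\ge2$ and $j\ge0$, and put $s=n-j$. Let $M$ be an admissible $n\times s$ matrix without a constant column. The probability that $M$ has rank $s-1$, that $\ker M$ contains no nonzero sparse vector, and that $\ker M^\tran$ is not spanned by sparse vectors is at most
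\[
q^{-(j+2)n+o(n)}.
\]
\end{theorem}

The central idea comes from Xie's work on spans of random sign vectors~\cite{Xie}. A primitive integer relation among the columns usually has a large coefficient, and this coefficient divides the order of the cokernel obtained by deleting the corresponding column. A dependence thus forces an unlikely event for the other columns, before the deleted column is exposed. In~\cite{Xie} the cokernel event is shown to have polynomially small probability. Here we need the exponential bound $q^{-(j+1)n+o(n)}$. We obtain it by showing that, with overwhelming probability, every large subgroup of the dual of the cokernel of a square matrix contains an element whose concentration is nearly as small as possible.

Several other ideas are borrowed. Exposing a determinant first, so that only its prime factors need be examined, is the method of Nguyen and Wood~\cite{NW}. Sorting vectors by a critical scale and counting them by making the vector random follows Tikhomirov~\cite{Tik}; we do the counting by a central moment computation. The perturbation in Lemma~\ref{lem:perturb} is a continuous form of Livshyts's random rounding~\cite{Liv}, and the reduction from singular values to distances is due to Rudelson and Vershynin~\cite{RV}.

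\section{Proofs}

Throughout, $\A$ and $j$ are fixed, $n$ is large, and
\[
s=n-j,\qquad Q=q^{j+1},\qquad\beta=\max_{a\in\A}|a|.
\]
The vector $X$ has independent coordinates uniform on $\A$. Constants may depend on all fixed parameters. Null vectors are nonzero, and a \emph{circuit} is a minimal linearly dependent set.

\subsection{Proof of Theorem~\ref{thm:random}}
We begin with standard concentration bounds.

\begin{lemma}[Concentration; \cite{Odl,Erd}]\label{lem:LO}
The following hold, with $C$ absolute.
\begin{enumerate}
\item[(a)] An affine subspace of codimension $h$ contains $X$ with probability at most $q^{-h}$.
\item[(b)] If $r\ge0$ and $|w_i|>r$ for at least $l$ indices $i$, then $\P\{|X\cdot w|\le r\}\le C/\sqrt l$.
\item[(c)] If $p>2\beta$ is prime and a vector $w$ over $\mathbb F_p$ has at least $l$ nonzero coordinates, then $\P\{X\cdot w=0\}\le1/p+C/\sqrt l$.
\end{enumerate}
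\end{lemma}

\begin{proof}
In (a), some $h$ coordinates are determined by the others. For (b) and (c), generate each $X_i$ by choosing a uniform pair of distinct letters and then tossing a fair coin, and condition on the pairs. Part (b) becomes Erd\H os's inequality. In (c), Fourier inversion and H\"older's inequality give the bound $p^{-1}\sum_{\xi\in\mathbb F_p}|\cos(\pi\xi/p)|^l\le1/p+C/\sqrt l$.
\end{proof}

Let $\mathcal S_N$ be the set of nonzero sparse vectors in $\Z^N$ with coordinates at most $(\beta\kappa)^\kappa$ in absolute value. For $N=O(n)$, we have $|\mathcal S_N|=\exp(O(\sqrt n\log n))$.

\begin{lemma}[Sparse relations]\label{lem:sparse}
Every sparse null vector of a matrix with $N$ columns and entries in $\A$ is a linear combination of null vectors of minimal support that belong to $\mathcal S_N$. An admissible matrix with $n-O(1)$ rows and $O(n)$ columns has a sparse null vector with probability at most $q^{-n+o(n)}$.
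\end{lemma}

\begin{proof}
A null vector is a combination of relations on the circuits contained in its support. By Cramer's rule, each of these relations has a multiple in $\mathcal S_N$. A fixed nonzero vector is orthogonal to each nonconstant row with probability at most $1/q$; if it is supported on the constant column alone, that probability is zero. Now sum over $\mathcal S_N$.
\end{proof}

\begin{lemma}[Reduction to sparse row relations]\label{lem:reduction}
Let $Y$ be an admissible $n\times d$ matrix without a constant column, where $3n/2\le d\le Qn$. Outside an event of probability at most
\begin{equation}\label{eq:union}
e^{-cn}+\binom ds\,q^{-(j+2)n+o(n)},
\end{equation}
the following holds. If some $s$ columns of $Y$ are dependent, then $Y$ has an $n\times s$ submatrix $M$ such that $\ker M^\tran$ has a basis of $j+1$ vectors of minimal support in $\mathcal S_n$.
\end{lemma}

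\begin{proof}
By Lemma~\ref{lem:LO}(a), the rows of $Y$ are dependent with probability at most $nq^{n-d}$. Together with Lemma~\ref{lem:sparse}, this lets us assume that $Y$ has rank $n$ and no sparse null vector. We also exclude the event of Theorem~\ref{thm:long} for every $n\times s$ submatrix.

Take a circuit of at most $s$ columns. Remove one of its columns, extend the rest to $s-1$ independent columns, and restore the removed column. The resulting matrix $M$ has rank $s-1$ and no sparse null vector. Hence $\ker M^\tran$, which has dimension $j+1$, is spanned by sparse vectors. Apply Lemma~\ref{lem:sparse} to $M^\tran$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By adding columns, we may assume that $\gamma\le1/4$ and $d=\lfloor(Q-\gamma)n\rfloor$. If $q\ge3$, then
\begin{equation}\label{eq:entropy}
\binom ds\le(ed/s)^s\le(eQ)^ne^{o(n)},\qquad eQ<q^{j+2}.
\end{equation}
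If $q=2$ and $j=0$, then $\binom ds\le2^{(2-\gamma)n}$. In both cases~\eqref{eq:union} is exponentially small.

Fix $j+1$ independent vectors of $\mathcal S_n$. A column is orthogonal to all of them with probability at most $1/Q$, by Lemma~\ref{lem:LO}(a). This remains true when there is a constant row, since a linear subspace of codimension $j+1$ either misses the hyperplane $\{x_i=1\}$ or has codimension $j+1$ in it. The expected number of such columns is at most $(1-\gamma/Q)n$. By Hoeffding's inequality, there are at least $s$ of them with probability at most $e^{-cn}$. There are only $e^{o(n)}$ choices of the vectors, so Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

For $q=2$ and $j\ge1$, the first inequality in~\eqref{eq:entropy} shows that the same proof works for $d\le(2Q/e-\gamma)n$. This gives the lower bound in Remark~\ref{rem:binary}.

\subsection{Proofs of Theorems~\ref{thm:extremal} and~\ref{thm:grid} and Corollary~\ref{cor:polytope}}

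\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Theorem~\ref{thm:random} gives the lower bound. For the upper bound, which holds for all $q\ge2$, we use Plotkin's averaging argument. Among $N$ entries from $\A$, at least $N(N/q-1)/2$ pairs are equal. Thus, given $N$ rows and any set of columns, some two of the rows agree on at least a fraction $(N-q)/(q(N-1))$ of these columns.

Apply this $j+1$ times, each time discarding the two rows just used and keeping the columns on which they agree. At least $(1-O(1/n))d/Q$ columns remain, and they lie in a subspace of dimension $n-j-1$. If every $n-j$ columns are independent, fewer than $n-j$ can remain. Hence $d\le Qn+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
A set of $n-h+2$ points $x$ lies in an affine subspace of dimension $n-h$ exactly when the vectors $(1,x)$ are dependent. Apply Theorem~\ref{thm:random} with $\A=\{1,\ldots,q\}$, with $j=h-1$, and with $n+1$ rows, one of them constant. The upper bound is~\eqref{eq:pigeon}.
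\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polytope}]
If $d\le(2-\gamma)n$, the same application with $\A=\{0,1\}$ and $j=0$ shows that any $n+1$ or fewer of the points are affinely independent. All proper faces are then simplices. If $d\ge(2+\gamma)n$, then with probability $1-o(1)$ the hyperplane $x_1=0$ defines a proper face with more than $n$ vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}
\begin{proof}
The moderate deviation estimate for the binomial distribution gives
\begin{equation}\label{eq:moderate}
\P\{\operatorname{Bin}(d,1/q)\ge n\}=n^{-\gamma^2/2+o(1)}.
\end{equation}
This is the probability that two given rows agree in at least $n$ places. The $\binom n2$ events of this kind are pairwise independent. If $\gamma<2$, Chebyshev's inequality shows that one of them occurs with probability $1-o(1)$, and then a maximal minor vanishes.

Let $\gamma>2$. By Lemma~\ref{lem:reduction} and~\eqref{eq:entropy}, it suffices to exclude a row relation $b\in\mathcal S_n$ of minimal support for some $n$ columns. Up to scaling, there are $O(n^2)$ possible relations of this kind with support at most two. They are excluded by Lemma~\ref{lem:LO}(a) and~\eqref{eq:moderate}.

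Suppose instead that, say, $b_1b_2b_3\ne0$. The set $b_1\A+b_2\A$ has at least $2q-1>q$ elements. Hence, given $X_4,\ldots,X_n$, at least one value of $(X_1,X_2)$ cannot be completed to a solution of $X\cdot b=0$. It follows that $\P\{X\cdot b=0\}\le q^{-1}-q^{-3}$. Since $d\le qn$, Hoeffding's inequality and a union bound over $\mathcal S_n$ exclude these relations too.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}
In this section $m=n-O(1)$, and all matrices have at most $n$ rows and at most $n$ columns. Fix $0<\eps\le1/100$ and put
\[
t=q^{-(1-2\eps)n},\qquad L=(\log n)^2.
\]
Let $\T=\R/\Z$, and let $\|y\|$ be the distance from $y$ to $\Z$.

An admissible matrix is a uniform matrix conditioned on an event of probability at least $q^{-n}$. Thus a probability bound for uniform matrices holds for admissible ones after multiplication by $q^n$. Similarly, fixing one coordinate of $X$ multiplies probabilities by at most $q$.

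\subsubsection{Concentration on the torus}
For $\theta\in\T^m$ and $0<\delta\le1/2$, define
\[
F_\delta(\theta)=\frac{\P\{\|X\cdot\theta\|\le\delta\}}{2\delta}.
\]

\begin{lemma}[Measure of concentrated vectors]\label{lem:torus}
For $t\le\delta\le1/2$ and $0<\lambda\le1$,
\[
\vol\{\theta\in\T^m:F_\delta(\theta)\ge1+\lambda\}\le C^n\lambda^{-\eps n}n^{-(1-\eps)n/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. A central moment.}
Put $\ell=2\lfloor\eps n/2\rfloor$ and $f(y)=(2\delta)^{-1}\mathbf 1_{\{\|y\|\le\delta\}}-1$. Then $\int_\T f=0$, $\int_\T|f|\le2$, and $|f|\le1/\delta$. For independent copies $X^1,\ldots,X^\ell$ of $X$,
\[
\int_{\T^m}(F_\delta-1)^\ell=\E\int_{\T^m}\prod_{i=1}^\ell f(X^i\cdot\theta)\,d\theta.
\]
Suppose that some $X^i$ is outside the span of the others. Choose $v\in\R^m$ orthogonal to the others with $X^i\cdot v=1$. Translating $\theta$ by $xv$ and averaging over $x\in[0,1]$ shows that the inner integral vanishes.

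Otherwise every index occurs in some linear relation among $X^1,\ldots,X^\ell$. Let $\mathcal E_\nu$ be the event that this happens and that the space of relations has dimension $\nu\ge1$. The values at $\theta$ of $\ell-\nu$ independent integer linear forms are jointly uniform on $\T^{\ell-\nu}$. On $\mathcal E_\nu$, the inner integral is therefore at most $2^\ell\delta^{-\nu}$ in absolute value.

\smallskip
\emph{Step 2. The probability of $\mathcal E_\nu$.}
We argue as in~\cite[Lemma~2]{KKS}. On $\mathcal E_\nu$, some $\ell-\nu$ rows of the $m\times\ell$ matrix $(X^1,\ldots,X^\ell)$ determine the space of relations. Choose these rows in at most $2^n$ ways and expose them. Take a basis of the space of relations in reduced echelon form. Its $\nu$ vectors cover all $\ell$ coordinates, so one has support at least $\ell/\nu$. A further row is orthogonal to this vector with probability at most $C\sqrt{\nu/\ell}$. This condition does not involve the other $\nu-1$ pivot coordinates, and each of those is determined by its own equation. Consequently,
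\[
\P(\mathcal E_\nu)\le2^n\bigl(Cq^{-\nu}\sqrt{\nu/\ell}\bigr)^{m-\ell}.
\]
Since $\delta^{-1}q^{-(m-\ell)}\le q^{-\eps n/2}$, we obtain
\[
\int_{\T^m}(F_\delta-1)^\ell
\le C^n\ell^{-(m-\ell)/2}\sum_{\nu=1}^\ell\bigl(\sqrt\nu\,q^{-\eps\nu/2}\bigr)^n
\le C_1^n\,n^{-(1-\eps)n/2}.
\]
Markov's inequality finishes the proof, because $\ell$ is even and at most $\eps n$.
\end{proof}

The next lemma is used both on $\T^m$ and on $\R^m$. Write $|y|_*$ for $\|y\|$ in the first case and for $|y|$ in the second, and put $\rho_r(\theta)=\P\{|X\cdot\theta|_*\le r\}$. Let $\mathcal D=\{2^it:i\ge0\}$. The \emph{critical scale} of $\theta$ is the largest $\delta\in\mathcal D$ with $\rho_\delta(\theta)\ge L\delta$, if there is one. It satisfies $\delta\le1/L$, so it has $O(n)$ possible values. By maximality,
\begin{equation}\label{eq:critical}
\rho_r(\theta)\le2Lr\qquad(r\ge\delta).
\end{equation}

\begin{lemma}[Perturbation]\label{lem:perturb}
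There is $C_0=C_0(\A)\ge1$ with the following property. Let $\theta$ have critical scale $\delta$, and let $R$ be a matrix with $m$ columns and entries in $\A$. For at least half of the vectors $v\in[-\delta/\sqrt n,\delta/\sqrt n]^m$, measured by volume, we have $\|Rv\|_2^2\le C_0\delta^2n$ and the vector $z=\theta+v$ satisfies
\begin{equation}\label{eq:perturbed}
\rho_{C_0\delta}(z)\ge L\delta/2,\qquad
\E\exp\bigl(-|X\cdot z|_*^2/\delta^2\bigr)\le C_0L\delta.
\end{equation}
\end{lemma}

\begin{proof}
Choose $v$ uniformly. We show that each of the three inequalities fails with probability at most $1/10$ when $C_0$ is large. For $\|Rv\|_2^2$ this is Markov's inequality, since the mean is at most $\beta^2\delta^2n$. For fixed $X$, Hoeffding's inequality gives
\[
\P_v\{|X\cdot v|\ge x\delta\}\le2e^{-x^2/(2\beta^2)}.
\]
Thus each $X$ with $|X\cdot\theta|_*\le\delta$ has $|X\cdot z|_*>C_0\delta$ with probability at most $1/20$. With probability at least $9/10$, this happens for at most half of these $X$. That proves the first inequality in~\eqref{eq:perturbed}.

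Next, distinguishing whether $|X\cdot v|\le|X\cdot\theta|_*/2$ gives
\[
\E_v\exp\bigl(-|X\cdot z|_*^2/\delta^2\bigr)\le3\exp\bigl(-c|X\cdot\theta|_*^2/\delta^2\bigr).
\]
By~\eqref{eq:critical}, the mean of the right side over $X$ is at most $CL\delta$. Markov's inequality proves the second inequality in~\eqref{eq:perturbed}.
\end{proof}

If every row $R_i$ satisfies $|R_i\cdot\theta|_*\le\delta$, then the vectors $z$ of the lemma also satisfy
\begin{equation}\label{eq:near}
\sum_i|R_i\cdot z|_*^2\le4C_0\delta^2n.
\end{equation}
On the other hand, fix $z$ satisfying~\eqref{eq:perturbed}, and let $R$ be uniform with $N$ rows. The exponential form of Markov's inequality gives
\begin{equation}\label{eq:tensor}
\P\{\text{\eqref{eq:near} holds}\}\le e^{4C_0n}(C_0L\delta)^N.
\end{equation}

\subsubsection{Null vectors and determinants}
Here $\rho_r$ refers to the real case. For $w\in\R^m$, let $\tau(w)$ be the Euclidean distance from $w$ to the set of sparse vectors. Put $\Lambda=n^{2\kappa}$ and
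\[
S(r)=\{w\in\R^m:\tau(w)\le r,\ \|w\|_2\le\Lambda r\}.
\]
Choosing the positions of the $\kappa$ largest coordinates, and using $\Lambda^\kappa=e^{o(n)}$, we find
\begin{equation}\label{eq:volume}
\vol S(r)\le C^nn^{-n/2}r^m.
\end{equation}
If $R$ has entries in $\A$ and no sparse null vector, then
\begin{equation}\label{eq:head}
\tau(w)\le r\ \text{ and }\ \|Rw\|_\infty\le r\quad\Longrightarrow\quad w\in S(r).
\end{equation}
Indeed, the nearest sparse vector $w'$ satisfies $\|Rw'\|_2\le2\beta nr$. Any $\kappa$ columns of $R$ have a positive integer Gram determinant and operator norm at most $\beta n$. Their least singular value is therefore at least $(\beta n)^{1-\kappa}$, and $\|w'\|_2\le2(\beta n)^\kappa r$.

\begin{proposition}[Approximate null vectors]\label{prop:null}
Let $R$ be a uniform $(m-1)\times m$ matrix. Outside an event of probability at most $n^{-n/10}$, either $R$ has a sparse null vector, or
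\[
\rho_r(w)\le2Lr\qquad\text{whenever }\ \tau(w)=1,\quad r\ge t,\quad\|Rw\|_\infty\le r.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to a volume bound.}
Suppose that $R$ has no sparse null vector and that the inequality fails for some $w$ and $r$. Then $w$ has a critical scale $\delta\ge r$, and $w\in S(1)$ by~\eqref{eq:head}. Let $W_\delta$ be the set of $z\in S(2)$ that satisfy $\tau(z)\ge1/2$ and~\eqref{eq:perturbed}. By Lemma~\ref{lem:perturb}, the vectors in $W_\delta$ satisfying~\eqref{eq:near} have volume at least $\frac12(2\delta/\sqrt n)^m$. By~\eqref{eq:tensor} and Markov's inequality, for a given $\delta$ this has probability at most
\begin{equation}\label{eq:firstmoment}
(CL)^nn^{n/2}\vol W_\delta.
\end{equation}
The factor $1/\delta\le q^n$ caused by the missing row has been absorbed in $C^n$.

\smallskip
\emph{Step 2. Dilation.}
Put $K=\sqrt\kappa$. Every $z\in W_\delta$ satisfies
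\begin{equation}\label{eq:coarse}
\rho_r(z)\le C(r+1/K)\qquad(r>0).
\end{equation}
If at least $\kappa$ coordinates exceed $r$ in absolute value, this is Lemma~\ref{lem:LO}(b). Otherwise the coordinates outside the $\kappa$ largest are at most $r$ and have Euclidean norm at least $1/2$, and the Berry--Esseen theorem applies to them.

Comparing~\eqref{eq:coarse} with~\eqref{eq:perturbed} shows that $\delta\le C/(LK)$ if $W_\delta$ is nonempty. Thus $\omega=2C_0K\delta$ lies in $[t,1/2]$. Let $x$ be uniform on $[K,2K]$. For $y\in\R$, the number $xy$ ranges over an interval containing $\lfloor K|y|\rfloor$ full periods. If $|y|\le C_0\delta$, then $K|y|<1$ and $\|xy\|\le\omega$ always holds. Hence
\[
\P_x\{\|xy\|\le\omega\}\ge\mathbf 1_{\{|y|\le C_0\delta\}}+2\omega\Bigl(1-\min\Bigl\{1,\frac1{K|y|}\Bigr\}\Bigr).
\]
Take $y=X\cdot z$. By~\eqref{eq:coarse}, the minimum has mean at most $C(\log K)/K$. Therefore
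\[
\E_xF_\omega(xz)\ge\frac L{8C_0K}+1-\frac{C\log K}K\ge1+\frac2K.
\]
Since $F_\omega\le1/t$, we have $F_\omega(xz)\ge1+1/K$ with probability at least $t/K$. Fubini's theorem and a change of variables give
\[
\vol W_\delta\le\frac Kt\,K^{-m}\vol\{\theta\in S(4K):F_\omega(\theta)\ge1+1/K\}.
\]

\smallskip
\emph{Step 3. Passing to the torus.}
Round a vector of $S(4K)$ to the nearest integer vector. Some $\kappa$ coordinates of the result are $O(K\Lambda)$, and the squares of the others sum to at most $64K^2$. Thus $S(4K)$ is covered by $e^{o(n)}$ unit cubes. Lemma~\ref{lem:torus}, with $\lambda=1/K$, yields
\[
\vol W_\delta\le C^nK^{-(1-\eps)n}n^{-(1-\eps)n/2}.
\]
Now $K\ge n^{1/8}$ and $(1-\eps)/8-\eps/2>1/9$. Summing~\eqref{eq:firstmoment} over the $O(n)$ scales proves the proposition.
\end{proof}

\begin{proposition}[Small determinants]\label{prop:det}
An admissible $m\times m$ matrix $B$ satisfies
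\[
\P\{|\det B|\le n^{2n/5}\}\le q^{-n+o(n)}.
\]
\end{proposition}

\begin{proof}
By transposing, assume that there is no constant row. By Lemma~\ref{lem:sparse} and Proposition~\ref{prop:null}, at a cost of $q^{-n+o(n)}$ we may assume that every $m-1$ rows have no sparse null vector and satisfy the conclusion of that proposition.

Suppose first that the least singular value of $B$ is less than $\sqrt n\,t$. Then some row $B_i$ is within distance $nt$ of the span of the others. Using only the other rows, choose a null vector $w$ of theirs with $\tau(w)=1$. By~\eqref{eq:head}, $\|w\|_2\le\Lambda$, so $|B_i\cdot w|\le n\Lambda t$. Given the other rows, this has probability at most $2qLn\Lambda t$. The total contribution of this case is at most $te^{o(n)}$.

Otherwise the parallelepiped $\Pi=\{w:\|Bw\|_\infty\le t\}$ lies in the unit ball. For $w\in\Pi$, let $r\le2$ be the least element of $\mathcal D$ with $\tau(w)\le r$. We claim that $w$ belongs to the deterministic set
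\[
S'(r)=\{z\in S(r):\rho_t(z)\le4Lt/r\}.
\]
Membership in $S(r)$ follows from~\eqref{eq:head}. The inequality is trivial if $r=t$. If $r>t$, then $r/2<\tau(w)\le1$, and we apply Proposition~\ref{prop:null} to $w/\tau(w)$ at radius $t/\tau(w)$.

For uniform $B$, inequality~\eqref{eq:volume} gives
\[
\E\sum_{r\in\mathcal D,\ r\le2}\vol\bigl(\Pi\cap S'(r)\bigr)\le(CL)^nn^{-n/2}t^m.
\]
In the present case the sum is at least $\vol\Pi=(2t)^m/|\det B|$. By Markov's inequality, this case contributes at most $n^{-n/10+o(n)}$, also for admissible $B$. The total is at most $te^{o(n)}$, and $\eps$ may be taken arbitrarily small.
\end{proof}

\subsubsection{Integral cokernels}
For an integer matrix $R$ of size $N\times m$, define
\[
\Gamma(R)=\{\theta\in\T^m:R\theta=0\text{ in }\T^N\},\qquad\Delta(R)=|\Gamma(R)|.
\]
The group $\Gamma(R)$ is dual to the cokernel $\Z^m/R^\tran\Z^N$. It is finite exactly when $R$ has rank $m$. In that case the Smith normal form shows that $\Delta(R)$ is the greatest common divisor of the $m\times m$ minors.

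\begin{proposition}[Cokernel bound]\label{prop:cokernel}
For fixed $u\ge1$, an admissible $(m+u)\times m$ matrix $R$ satisfies
\[
\P\{n^{n/5}\le\Delta(R)<\infty\}\le q^{-un+o(n)}.
\]
\end{proposition}

Call $\theta\in\T^m$ \emph{heavy} if $\P\{X\cdot\theta=0\text{ in }\T\}\ge Lt$.

\begin{lemma}[Heavy elements]\label{lem:heavy}
Let $B$ be a uniform $m\times m$ matrix. The probability that $B$ is nonsingular and $\Gamma(B)$ has at least $n^{\eps n}$ heavy elements is at most $n^{-\eps n/3}$.
\end{lemma}

\begin{proof}
Every heavy element has a critical scale on the torus. Let $Z_\delta$ be the number of elements of $\Gamma(B)$ with critical scale $\delta$, with $Z_\delta=0$ if $B$ is singular. For each such $\theta$, Lemma~\ref{lem:perturb} gives a set of vectors $z=\theta+v$ of volume at least $\frac12(2\delta/\sqrt n)^m$ that satisfy~\eqref{eq:perturbed} and~\eqref{eq:near}.

A given $z$ arises from at most $C^n$ pairs $(\theta,v)$. Indeed, $Bv$ lies in a fixed translate of $\Z^m$, has norm at most $\sqrt{C_0n}$, and determines $v$. Moreover,~\eqref{eq:perturbed} implies $F_{C_0\delta}(z)\ge2$. Lemma~\ref{lem:torus} and~\eqref{eq:tensor} therefore give
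\[
(2\delta/\sqrt n)^m\,\E Z_\delta\le C^nn^{-(1-\eps)n/2}(L\delta)^m.
\]
Thus $\E\sum_\delta Z_\delta\le n^{\eps n/2+o(n)}$, and Markov's inequality applies.
\end{proof}

By Hadamard's inequality, every minor considered here is at most $(\beta\sqrt n)^n<n!$ in absolute value. A nonzero minor therefore has at most $n$ distinct prime factors.

\begin{lemma}[Short relations modulo primes]\label{lem:modp}
For every fixed $H>0$ there are $l_0$ and $p_0$ such that, with probability at least $1-q^{-Hn}$, a uniform matrix with $m$ columns has the following properties.
\begin{enumerate}
\item[(a)] No circuit of rows over $\Q$ has size between $l_0$ and $n/4$.
\item[(b)] Any set of at most $n/4$ rows that is independent over $\Q$ is independent modulo every prime $p>p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p_0=(2\beta l_0)^{l_0}$. If (b) fails, there is a set $I$ of at most $n/4$ rows that is independent over $\Q$ and is a circuit modulo some $p>p_0$. Then $p$ divides a nonzero minor of order $|I|$, so $|I|\ge l_0$.

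In the rows $I$, choose a set $J$ of at most $n/2$ columns containing a column basis over $\Q$ and a column basis modulo $p$. There are at most $4^n$ choices of $(I,J)$. The entries in $I\times J$ determine a nonzero minor divisible by $p$, which leaves at most $n$ possible primes. For each prime, they also determine the relation among the rows in $I$ up to scaling, and this relation has full support. At least $n/3$ unexposed columns must satisfy it. By Lemma~\ref{lem:LO}(c), the probability that (b) fails is at most
\[
4^nn\bigl(1/p_0+C/\sqrt{l_0}\bigr)^{n/3}.
\]
The same exposure over $\Q$, with Lemma~\ref{lem:LO}(b), bounds the probability that (a) fails by $4^n(C/\sqrt{l_0})^{n/3}$. Choose $l_0$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cokernel}]
\emph{Step 1. Deleting rows.}
Apply Lemma~\ref{lem:modp} with $H=u+1$. At a cost of $q^{-un}$, we may assume that $R$ satisfies (a) and (b). Put $\eta=\min\{1/l_0,1/(2p_0),1/10\}$, which does not depend on $\eps$. Suppose that $n^{n/5}\le\Delta(R)<\infty$. Give each prime $p$ a weight equal to the logarithm of the order of the Sylow $p$-subgroup of $\Gamma(R)$.

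Let $R'$ consist of more than $m$ rows of $R$ and have rank $m$, and let $P$ be a set of primes of positive weight. Take a primitive integer relation $b$ on a circuit of rows of $R'$. We claim that, for some nonconstant row $i$, the primes of $P$ that do not divide $b_i$ carry at least a fraction $\eta$ of the weight of $P$.

For each prime $p$ there is a nonconstant row $i$ with $p\nmid b_i$, because $b$ is primitive and a row of ones is nonzero modulo $p$. This proves the claim if the circuit has fewer than $l_0$ rows, or if the primes up to $p_0$ carry at least half the weight. In the remaining case the circuit has more than $n/4$ rows, by (a). Its proper subsets are independent over $\Q$. By (b), for every $p>p_0$ more than $n/4$ coordinates of $b$ are then nonzero modulo $p$. At least $n/5$ of them belong to nonconstant rows, and averaging over $i$ proves the claim.

Deleting row $i$ preserves the rank. It also preserves the Sylow $p$-subgroup of $\Gamma(R')$ whenever $p\nmid b_i$. Indeed, if $\theta$ has order a power of $p$ and is annihilated by the other rows, then $b_i(R_i\cdot\theta)=0$ in $\T$, and hence $R_i\cdot\theta=0$.

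Start with all primes dividing $\Delta(R)$ and repeat this deletion $u$ times, each time keeping only the primes that do not divide $b_i$. We obtain a nonsingular $m\times m$ matrix $B$ and a set $P$ of primes dividing $\det B$ with the following property. The sum $\Gamma_P(B)$ of the Sylow subgroups of $\Gamma(B)$ at the primes in $P$ has order at least $n^{\eta^un/5}$, and it is annihilated by all $u$ deleted rows.

\smallskip
\emph{Step 2. Exposing the deleted rows.}
Take $\eps<\eta^u/5$, and shrink $P$ to a minimal set with $|\Gamma_P(B)|\ge n^{\eps n}$. Minimality gives $(|P|-1)!\le n^{\eps n}$, so $|P|\le2\eps n$.

Fix the positions of the deleted rows in at most $n^u$ ways, and expose $B$. There are at most $(e/(2\eps))^{2\eps n}$ candidates for $P$. Outside the event in Lemma~\ref{lem:heavy}, each candidate group $\Gamma_P(B)$ contains an element that is not heavy. The deleted rows are independent of $B$, and they all annihilate this element with probability at most $(qLt)^u$. The probability in the proposition is therefore at most
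\[
q^{-un}+n^u\Bigl(q^nn^{-\eps n/3}+(e/(2\eps))^{2\eps n}(qLt)^u\Bigr).
\]
Since $\eps$ may be taken arbitrarily small, the proposition follows.
\end{proof}

\subsubsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:long}]
The matrices $M$ and $M^\tran$ have $n^{O(1)}$ submatrices of size $(s-1)\times s$. At a cost of $n^{-n/10+o(n)}$, we exclude the exceptional event of Proposition~\ref{prop:null} for all of them. Thus, whenever the kernel of such a submatrix is spanned by a single vector $w$ that is not sparse,
\begin{equation}\label{eq:atom}
\P\{X\cdot w=0\}\le2Lt.
\end{equation}

Suppose that the event in the theorem occurs. Let $a$ be a primitive integer vector spanning $\ker M$, and choose $l$ with $a_l\ne0$. Let $U$ consist of $s-1$ independent rows of $M$, including the constant row if there is one. There are $n^{O(1)}$ choices for $l$ and for the positions of these rows, so we may regard them as fixed. The vector $a$ is determined by $U$ up to sign.

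\smallskip
\emph{Case 1: $|a_l|<n^{n/5}$.}
Let $B$ be obtained from $U$ by deleting column $l$. By Cramer's rule,
\[
|\det B|=\Delta(U^\tran)\,|a_l|.
\]
Hence either $|\det B|\le n^{2n/5}$ or $n^{n/5}\le\Delta(U^\tran)<\infty$. These events depend only on $U$. By Propositions~\ref{prop:det} and~\ref{prop:cokernel}, they have probability at most $q^{-n+o(n)}$. The other $j+1$ rows of $M$ must be orthogonal to $a$. By~\eqref{eq:atom}, this case contributes at most
\[
q^{-n+o(n)}(2Lt)^{j+1}.
\]

\emph{Case 2: $|a_l|\ge n^{n/5}$.}
Let $R$ be obtained from $M$ by deleting column $l$. It has rank $s-1$. The vector $(a_i/a_l)_{i\ne l}$ defines an element of $\Gamma(R)$, whose order is $|a_l|$ because $a$ is primitive. Thus $a_l$ divides $\Delta(R)$, which is the divisibility observed in~\cite{Xie}. By Proposition~\ref{prop:cokernel} with $u=j+1$, the event $n^{n/5}\le\Delta(R)<\infty$ has probability at most $q^{-(j+1)n+o(n)}$.

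The space $\ker R^\tran=\ker M^\tran$ is spanned by relations on circuits of rows, so one such relation $b$ is not sparse. We choose $b$ using $R$ alone. Its circuit extends to $s$ rows of $R$ of rank $s-1$, and $b$ is the only relation among them up to scaling. Hence~\eqref{eq:atom} applies to $b$. The deleted column must be orthogonal to $b$, so this case contributes at most
\[
q^{-(j+1)n+o(n)}\cdot2qLt.
\]

The two cases together have probability at most $q^{-(j+2)n+2(j+1)\eps n+o(n)}$. Letting $\eps$ tend to zero proves the theorem.
\end{proof}

\end{document}
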